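\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sv}{\mathfrak{sv}}
\newcommand{\tsv}{\mathfrak{tsv}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\half}{\frac12}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large\bf Deformations of the Schr\"odinger-Virasoro Lie algebra:
an elementary proof of the classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This article gives a short proof of the theorem of C.~Roger and
J.~Unterberger according to which the twisted Schr\"odinger-Virasoro
algebra $\tsv$ has exactly three independent local infinitesimal
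deformations. We first lift cochains from the circle to the line, where
translations and dilations both act. Cartan's formula then leaves twelve
unknown constants, and we solve the cocycle equation for them by hand.
No spectral sequence is used, nor any result on the cohomology of
$\Vect(S^1)$ or on invariant differential operators. The same proof applies
to the untwisted algebra $\sv$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Many infinite-dimensional symmetry algebras are built from the vector fields
on the circle and finitely many modules of tensor densities, with brackets
given by differential operators. To first order, the ways of deforming such
a bracket within the same class are measured by the second cohomology with
adjoint coefficients, computed with {\it local} cochains.

A well-known example is the Schr\"odinger-Virasoro algebra $\sv$, which goes
back to the work of M.~Henkel \cite{Hen} on anisotropic critical systems.
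It has a basis $L_n,Y_m,M_p$, with $n,p\in\Z$ and $m\in\half+\Z$, and brackets
\begin{equation}\label{modes}
\begin{aligned}
{}[L_n,L_m]&=(m-n)L_{n+m}, & [L_n,Y_m]&=(m-\tfrac n2)Y_{n+m},\\
[L_n,M_m]&=mM_{n+m}, & [Y_n,Y_m]&=(m-n)M_{n+m},\\
[Y_n,M_m]&=0, & [M_n,M_m]&=0.
\end{aligned}
\end{equation}
Taking all indices in $\Z$ gives the {\it twisted} algebra $\tsv$.
In both cases the $L_n$ span a copy of $\Vect(S^1)$, and the other
generators span a nilpotent ideal $\h$.

The main theorem of the cohomological study by C.~Roger and J.~Unterberger
(see \cite[Theorem 5.1]{RU}, and also the monograph \cite{UR}) states that
the local cohomology $H^2(\tsv,\tsv)$ has dimension three, and gives a basis.
Their proof uses the Hochschild-Serre spectral sequence twice. It requires
an analysis of $H^2(\h)$, $H^1(\h,\h)$ and $H^2(\h,\h)$ as
$\Vect(S^1)$-modules, D.~Fuks' computation of cohomology with values in
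tensor products of density modules (see \cite{Fuk}), and P.~Grozman's
classification of invariant bilinear operators. We know of no other proof in
the literature. The one given below needs only Cartan's homotopy formula.

The idea that a dilation confines cohomology to very few weights is not
ours. It is classical in the work of Gelfand and Fuks (see \cite{Fuk}), and
B.~Bakalov, V.~Kac and A.~Voronov \cite{BKV} used it for the Virasoro
conformal algebra. The closest result to our Lemma 2.3 is the main theorem of
B.~Bakalov, A.~De Sole and V.~Kac in \cite{BDK}: for a conformal Poisson
vertex algebra which is an algebra of differential polynomials, the energy
operator has no eigenvalue other than $0$ and $1$ on the variational
cohomology. Lemma 2.3 is the counterpart of that statement in our setting.
We prove it directly, a primitive of a polynomial taking the place of their
long exact sequence. Let us also mention that H.~Wu and L.~Luo \cite{WL}
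applied the homotopy of \cite{BKV} to the Schr\"odinger-Virasoro conformal
algebra; their results concern trivial and rank-one coefficients, and do not
cover the adjoint module.

\medskip

The article is divided as follows.

Chapter 1 defines local cochains and describes how translations and
dilations act on them.

In Chapter 2, we state the theorem and prove it.

Finally, Chapter 3 carries the proof over to $\sv$, and shows that the
locality assumption made in \cite{RU} cannot be removed.

\section{Local cochains on the circle and on the line}

\subsection{From $\tsv$ to a Lie algebra on the line}

Put $\lambda_L=1$, $\lambda_Y=\half$, $\lambda_M=0$. The letter $X$ will
stand for any of the three {\it types} $L,Y,M$.

\head{Definition 1.1.}
{\it Let $\g$ be the direct sum of three copies of $C^\infty(\R,\C)$, with
elements written $L(f)+Y(g)+M(h)$, and with brackets
\begin{equation}\label{fields}
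[L(f),X(g)]=X(fg'-\lambda_Xf'g),\qquad [Y(f),Y(g)]=M(fg'-f'g),
\end{equation}
the brackets $[Y(f),M(g)]$ and $[M(f),M(g)]$ being zero.}

\medskip

The modes $X_n=-iX(e^{int})$ satisfy (\ref{modes}). Thus $\tsv$ is the
subalgebra of the Lie algebra $\g$ obtained by taking $f,g,h$ in the ring
$\A$ of trigonometric polynomials. The reader who prefers the smooth version
of $\tsv$ may take for $\A$ the ring of smooth $2\pi$-periodic functions;
every argument below holds for both choices.

\head{Definition 1.2.}
{\it A local $q$-cochain on $\g$ is an alternating $q$-linear map
$\g^q\to\g$ which is a finite sum of monomials
\begin{equation}\label{mono}
\big(X^1(f_1),\ldots,X^q(f_q)\big)\longmapsto
X^0\big(a\,f_1^{(k_1)}\cdots f_q^{(k_q)}\big).
\end{equation}
Here $X^0,\ldots,X^q$ are fixed types, the monomial vanishes on arguments of
other types, and $a\in C^\infty(\R,\C)$ is called its coefficient.
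Local cochains on $\tsv$ are defined by the same formula, with $a\in\A$.}

\medskip

In particular, a $0$-cochain is an element of the Lie algebra. In terms of
modes, a derivative of order $k$ applied to $X_n$ produces a factor $(in)^k$,
and a coefficient $e^{irt}$ shifts the index of the result by $r$.

Since a polynomial which vanishes on $\Z^q$ is zero, the coefficients of a
sum of monomials are determined by its values on the modes. Hence a local
cochain on $\tsv$ extends uniquely to a local cochain on $\g$, and this
extension commutes with the Chevalley-Eilenberg differential $d$. We therefore
identify the local complex of $\tsv$ with the complex of local cochains on
$\g$ whose coefficients lie in $\A$. It contains all cochains with constant
coefficients. Its cohomology is denoted by $H^*(\tsv,\tsv)$.

For cochains $z,b,c$ of degrees $0,1,2$, the differential reads
$dz(U)=[U,z]$ and
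\begin{align}
db(U,V)&=[U,b(V)]-[V,b(U)]-b([U,V]),\label{d1}\\
dc(U,V,W)&=\sum_{\rm cycl}\Big([U,c(V,W)]+c(U,[V,W])\Big).\label{d2}
\end{align}

\subsection{Action of translations and dilations}

An element $U\in\g$ acts on local cochains by contraction,
$\iota_Uc=c(U,\ldots)$, and by the Lie derivative
$$
(U\cdot c)(V_1,\ldots,V_q)=[U,c(V_1,\ldots,V_q)]
-\sum_{s=1}^q c(V_1,\ldots,[U,V_s],\ldots,V_q).
$$
As in any Lie algebra, these are related by Cartan's formula
\begin{equation}\label{cartan}
U\cdot c=d\,\iota_Uc+\iota_U\,dc.
\end{equation}
In particular, the Lie derivative along $U$ commutes with $d$ and with
$\iota_U$. We shall use the translation $T=L(1)$ and the dilation $E=L(t)$.
The latter is not periodic, which is the reason for working on the line.

\head{Definition 1.3.}
{\it The weight of a monomial (\ref{mono}) with coefficient $a=t^j$ is
\begin{equation}\label{weight}
w=j+\sum_{s=1}^q(\lambda_{X^s}-k_s)-\lambda_{X^0}.
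\end{equation}
A cochain has weight $w$ if it is a linear combination of such monomials of
weight $w$. Its coefficients are then polynomials in $t$.}

\head{Lemma 1.1.}
{\it Let $c$ be a local cochain on $\g$, and let $c'$ be obtained by
differentiating its coefficients.
\begin{enumerate}
\item One has $T\cdot c=c'$; hence $(dc)'=d(c')$.
\item If $c$ is a cocycle of weight $w\neq0$, then $c$ is the coboundary of
a local cochain on $\g$ of weight $w$.
\end{enumerate}}

\head{Proof.}
Point 1 follows from $[T,X(f)]=X(f')$ and the Leibniz rule.

Next, $[E,X(f)]=X(tf'-\lambda_Xf)$, and
$$(tf'-\lambda f)^{(k)}=tf^{(k+1)}-(\lambda-k)f^{(k)}.$$
So $E$ acts on the monomial (\ref{mono}) by replacing $a$ with
$$ta'+\Big(\sum_s(\lambda_{X^s}-k_s)-\lambda_{X^0}\Big)a.$$
On cochains with polynomial coefficients, the weight is therefore the
eigenvalue of $E$, and it is preserved by $d$ and $\iota_E$. For a cocycle of
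weight $w\neq0$, formula (\ref{cartan}) gives $c=d(\iota_Ec/w)$. \eop

\section{Computation of $H^2(\tsv,\tsv)$}

\head{Theorem 2.1} (see \cite[Theorem 5.1]{RU}).
{\it The space $H^2(\tsv,\tsv)$ is three-dimensional. A basis is formed by
the classes of the following cocycles, which are zero on all pairs of types
not listed:
\begin{align*}
c_1(L_n,Y_m)&=-\tfrac n2\,Y_{n+m}, & c_1(L_n,M_m)&=-nM_{n+m};\\
c_2(L_n,Y_m)&=Y_{n+m}, & c_2(L_n,M_m)&=2M_{n+m};\\
c_3(L_n,L_m)&=(m-n)M_{n+m}.
\end{align*}}

\head{Remarks.}
\begin{enumerate}
\item Definition 1.5 of \cite{RU} uses the opposite of the bracket
(\ref{modes}). This changes $d$ into $-d$, so the cocycles and coboundaries
are the same.
\item We work over $\C$. The statement for the real span of the modes
follows, since cohomology commutes with extension of scalars.
\end{enumerate}

The proof occupies the next three paragraphs.

\subsection{Reduction to weights $0$ and $1$}

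\head{Lemma 2.2.}
{\it Every local $2$-cocycle on $\tsv$ is cohomologous to a cocycle with
constant coefficients.}

\head{Proof.}
For a local cochain $c$ on $\tsv$, let $\bar c$ be obtained by replacing each
coefficient with its mean value. The brackets (\ref{fields}) have constant
coefficients, so the coefficients of $dc$ are fixed linear combinations of
those of $c$ and of their derivatives. Hence $d\bar c=\overline{dc}$.

Now suppose $dc=0$, so that $d\bar c=0$. A function in $\A$ with mean zero
has a unique primitive in $\A$ with mean zero. Thus $c-\bar c=u'$ for a
local cochain $u$ on $\tsv$ with $\bar u=0$. Then $(du)'=0$ and
$\overline{du}=0$, so $du=0$. Cartan's formula gives
$c-\bar c=T\cdot u=d(\iota_Tu)$, and $\iota_Tu$ has coefficients in $\A$. \eop

\head{Lemma 2.3.}
{\it Let $c$ be a $2$-cocycle with constant coefficients, of weight
$w\neq0,1$. Then $c$ is the coboundary of a cochain of weight $w$ with
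constant coefficients.}

\head{Proof.}
By Lemma 1.1, $c=db$ with $b$ of weight $w$. The cochain $b'$ has weight
$w-1\neq0$, and $d(b')=c'=0$. By the same lemma, $b'=dz$ for some $z\in\g$ of
weight $w-1$. The components of $z$ are polynomials, so $z=Z'$ for some
$Z\in\g$ of weight $w$. Then
$$(b-dZ)'=b'-dz=0,\qquad d(b-dZ)=c,$$
and $b-dZ$ is the required cochain. \eop

Since $d$ preserves weights, the homogeneous components of a cocycle with
constant coefficients are cocycles. So every class in $H^2(\tsv,\tsv)$ has a
representative with constant coefficients which involves only the weights
$0$ and $1$.

\subsection{Solving the cocycle equation}

\head{Lemma 2.4.}
{\it The cochains $c_1,c_2,c_3$ are cocycles, and their classes span
$H^2(\tsv,\tsv)$.}

\head{Proof.}

1.\ {\it The unknowns.}
Let $c$ be a $2$-cochain with constant coefficients involving only the weights
$0$ and $1$. For types $A,B$, write
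$$c(A_n,B_m)=\sum_{C=L,Y,M}P_{AB}^C(n,m)\,C_{n+m}.$$
By (\ref{weight}), the terms of the polynomial $P_{AB}^C$ have degree $D$ or
$D-1$, where $D=\lambda_A+\lambda_B-\lambda_C$ is given by the table
$$
\begin{array}{c|cccccc}
AB & LL & LY & LM & YY & YM & MM\\ \hline
C=L & 1 & 1/2 & 0 & 0 & -1/2 & -1\\
C=Y & 3/2 & 1 & 1/2 & 1/2 & 0 & -1/2\\
C=M & 2 & 3/2 & 1 & 1 & 1/2 & 0
\end{array}
$$
Only the non-negative integer entries contribute. Moreover $P_{AA}^C$ is
antisymmetric, hence divisible by $m-n$. So $c(M_n,M_m)=0$, and twelve
constants remain:
\begin{equation}\label{ansatz}
\begin{aligned}
c(L_n,L_m)&=(m-n)\big(\alpha L_{n+m}+(\nu+\beta(n+m))M_{n+m}\big),\\
c(L_n,Y_m)&=(\sigma_Yn+\tau_Ym+\mu_Y)Y_{n+m},\\
c(L_n,M_m)&=(\sigma_Mn+\tau_Mm+\mu_M)M_{n+m}+\gamma L_{n+m},\\
c(Y_n,Y_m)&=\kappa(m-n)M_{n+m},\\
c(Y_n,M_m)&=\rho\,Y_{n+m}.
\end{aligned}
\end{equation}
The projections $\pi_L$ and $\pi_M$ onto the summands of types $L$ and $M$
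are $1$-cochains of weight $0$ with constant coefficients. Their coboundaries
are thus of the form (\ref{ansatz}), and by (\ref{d1}) they have
$(\alpha,\kappa)=(1,0)$ and $(0,-1)$ respectively. Replacing $c$ with
$c-\alpha\,d\pi_L+\kappa\,d\pi_M$, we may assume that
$$\alpha=\kappa=0.$$

2.\ {\it The equations.}
We now evaluate (\ref{d2}). Put $N=n+m+p$, and let $(n\leftrightarrow m)$
denote the preceding terms with $n$ and $m$ exchanged.

(a) Let $X=Y$ or $M$, so that $X_p$ commutes with $c(L_n,L_m)$. With
$P=P_{LX}^C$, the coefficient of $C_N$ in $dc(L_n,L_m,X_p)$ is
\begin{equation}\label{LLX}
S-(n\leftrightarrow m)-(m-n)P(n+m,p),
\end{equation}
where $S=(m+p-\lambda_Cn)P(m,p)+(p-\lambda_Xm)P(n,m+p)$. Three polynomials
$P$ have to be considered. The last two occur only for $C=X$, and we then
write $\lambda$ for $\lambda_X$:
$$
\begin{array}{c|c|c}
P(x,y) & S & \text{value of (\ref{LLX})}\\ \hline
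1 & m+2p-\lambda_Cn-\lambda_Xm & (m-n)(\lambda_C-\lambda_X)\\
x & m^2+p(n+m)-2\lambda nm & 0\\
y & 2p(m+p)-\lambda p(n+m)-\lambda m^2 & (m-n)(p-\lambda(n+m))
\end{array}
$$
Consequently
\begin{align*}
dc(L_n,L_m,Y_p)&=(m-n)\,\tau_Y\big(p-\tfrac{n+m}2\big)Y_N,\\
dc(L_n,L_m,M_p)&=(m-n)\big(\tau_M\,p\,M_N+\gamma L_N\big).
\end{align*}
These vanish identically if and only if $\tau_Y=\tau_M=\gamma=0$, which we
assume from now on.

(b) Since $c(Y_n,Y_m)=0$, one has
\begin{align*}
dc(Y_n,Y_m,M_p)&=[Y_n,c(Y_m,M_p)]-(n\leftrightarrow m)\\
&=2\rho\,(m-n)M_N,\\
dc(Y_n,Y_m,L_p)&=[Y_n,c(Y_m,L_p)]-(n\leftrightarrow m)+(m-n)\,c(L_p,M_{n+m})\\
&=(m-n)\big((\sigma_M-2\sigma_Y)p+\mu_M-2\mu_Y\big)M_N.
\end{align*}
These vanish identically if and only if $\rho=0$, $\sigma_M=2\sigma_Y$ and
$\mu_M=2\mu_Y$.

(c) The cyclic sums of $m^2-n^2$ and of $(m-n)p$ are zero, so the element
\begin{multline*}
dc(L_n,L_m,L_p)=\sum_{\rm cycl}(m-n)\Big((n+m)(\nu+\beta(n+m))\\
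+(n+m-p)(\nu+\beta N)\Big)M_N
\end{multline*}
reduces to $\beta\sum_{\rm cycl}(m-n)(n+m)^2M_N$. For $(n,m,p)=(-1,0,1)$
this is $2\beta M_0$. So it vanishes identically if and only if $\beta=0$.

\medskip

3.\ {\it Conclusion.}
The conditions found in (a), (b) and (c) say exactly that
$$c=-2\sigma_Y\,c_1+\mu_Y\,c_2+\nu\,c_3.$$
By paragraph 2.1, every cocycle is therefore cohomologous to such a
combination.

Conversely, let $c$ be such a combination. Give the types $L,Y,M$ the heights
$0,1,2$. Neither the bracket nor $c$ lowers the total height, so $dc$ vanishes
on triples of total height at least $3$. The remaining triples are $LLL$,
$LLY$, $LLM$ and $LYY$, on which $dc=0$ by step 2. \eop

\subsection{Independence of the three classes}

\head{Lemma 2.5.}
{\it If $s_1c_1+s_2c_2+s_3c_3=db$ for some linear map $b:\tsv\to\tsv$,
local or not, then $s_1=s_2=s_3=0$.}

\head{Proof.}
For any $U\in\tsv$, the bracket $[L_n,U]$ has no component along $M_n$.
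Indeed, such a component could only come from the component of $U$ along
$M_0$, and $M_0$ is central. Now (\ref{d1}) gives
$$(2s_2-ns_1)M_n=db(L_n,M_0)=[L_n,b(M_0)]$$
for every $n$, so $s_1=s_2=0$. Similarly,
$$s_3M_1=db(L_0,L_1)=\big([L_0,b(L_1)]-b(L_1)\big)-[L_1,b(L_0)].$$
The last bracket has no component along $M_1$. Neither has the term in
parentheses, because $[L_0,X_m]=mX_m$. Hence $s_3=0$. \eop

\head{Proof of Theorem 2.1.}
The three classes span $H^2(\tsv,\tsv)$ by Lemma 2.4, and they are linearly
independent by Lemma 2.5. \eop

\section{About half-integer indices and locality}

\subsection{The case of $\sv$}

The following statement appears in paragraph 5.4 of \cite{RU}.

\head{Proposition 3.1.}
{\it Theorem 2.1 holds for $\sv$, with the same formulas for $c_1,c_2,c_3$.}

\head{Proof.}
Inside $\g$, the algebra $\sv$ is obtained by taking the $Y$-components
antiperiodic. So the coefficient of a monomial (\ref{mono}) on $\sv$ is
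periodic or antiperiodic according as $Y$ occurs an even or an odd number of
times among $X^0,\ldots,X^q$.

In Lemma 2.2, take mean values over $[0,4\pi]$. An antiperiodic function has
mean zero, and its primitive with mean zero is again antiperiodic. The lemma
therefore holds for $\sv$. A monomial with constant coefficient is defined on
$\sv$ exactly when $Y$ occurs in it an even number of times, that is, when
its weight is an integer. Lemma 2.3 preserves the weight, so it yields
cochains on $\sv$. The proofs of Lemmas 2.4 and 2.5 are unchanged. \eop

\subsection{A non-local class}

The theorem is stated in \cite{RU} for local cochains, and this restriction
is necessary. Multiplying the Virasoro cocycle of $\tsv/\h\simeq\Vect(S^1)$ by
the central element $M_0$ gives a cocycle
$$\omega(L_n,L_m)=m^3\delta_{n+m,0}\,M_0,$$
which vanishes on the other pairs of types.

\head{Proposition 3.2.}
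{\it The cocycles $c_1,c_2,c_3,\omega$ are linearly independent modulo the
coboundaries of arbitrary linear maps.}

\head{Proof.}
Suppose that $s_1c_1+s_2c_2+s_3c_3+s_4\omega=db$. As $\omega$ vanishes on
$(L_n,M_0)$ and on $(L_0,L_1)$, the proof of Lemma 2.5 gives $s_1=s_2=s_3=0$.
Let $u_n$ be the coefficient of $M_n$ in $b(L_n)$. The coefficient of
$M_{n+m}$ in $db(L_n,L_m)$ is
$$G(n,m)=mu_m-nu_n-(m-n)u_{n+m},$$
and it satisfies $G(-2,2)=2G(-1,1)+G(-1,2)+G(-2,1)$. Since $db=s_4\omega$,
this reads $8s_4=2s_4$, so $s_4=0$. \eop

\end{document}
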